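\documentclass[11pt]{article}
\usepackage[a4paper,width=147mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\image}{im}

\title{On the twisted Singer conjecture for\\ arithmetic manifolds of simplest type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
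The twisted Singer conjecture predicts that the $L^2$-Betti numbers of an infinite cyclic cover of a closed aspherical $(2n+1)$-manifold vanish outside degree $n$, and that the remaining one defines a seminorm on first cohomology. Chen proved this for closed congruence arithmetic hyperbolic manifolds of simplest type. We give a short proof, which also removes the congruence hypothesis. A count of dimensions replaces the theory of Newton polytopes, and retractions of a right-angled Artin group replace the theorem of Bergeron--Millson--Moeglin.
\end{abstract}

\section{Introduction}

For a closed aspherical manifold $M$, the Singer conjecture allows a nonzero $L^2$-Betti number only in degree $\frac12\dim M$. In odd dimensions one can get more information from the \emph{twisted} $L^2$-Betti numbers $b_i^{(2)}(\til M;\phi)$ of Friedl--L\"uck~\cite{FL}. For an epimorphism $\phi\colon\pi_1(M)\to\ZZ$, these are the $L^2$-Betti numbers of $\ker\phi$. Their alternating sum is denoted by $\chi^{(2)}(\til M;\phi)$. Chen proposed the following.

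\begin{conj}[{\cite[Conjecture~1.2]{Chen}}]
For every closed aspherical manifold $M$ of dimension $2n+1$, the function $b_i^{(2)}(\til M;-)$ is zero if $i\ne n$ and is a seminorm if $i=n$.
\end{conj}

His main theorem~\cite[Theorem~1.5]{Chen} confirms this for closed \emph{congruence} arithmetic hyperbolic manifolds of simplest type, and he suggests that the congruence hypothesis may be unnecessary~\cite[Remark~5.5]{Chen}. In this article we give a simpler proof, in which that hypothesis plays no role.

\begin{thm}\label{thm:main}
If $M$ is any closed arithmetic hyperbolic manifold of simplest type and of dimension $2n+1$, then $b_i^{(2)}(\til M;-)\equiv0$ for all $i\ne n$, and the function $b_n^{(2)}(\til M;-)=(-1)^n\chi^{(2)}(\til M;-)$ is a seminorm.
\end{thm}

The proof in~\cite{Chen} has two steps. The first is the triangle inequality for twisted $L^2$-Betti numbers, conjectured by Friedl--L\"uck--Tillmann~\cite{FLT} and also proved by Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta~\cite{JKS}. Both proofs reduce to square matrices, by matrix greatest common divisors in~\cite{Chen} and by a bound on projective dimension in~\cite{JKS}. Both then apply Kielak's single polytope theorem for Dieudonn\'e determinants~\cite[Theorem~3.14]{Kielak}. We obtain the inequality directly from the formula for the dimension of a sum of two vector subspaces.

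The second step is the vanishing. Chen proves it for classes dual to totally geodesic hypersurfaces. For congruence manifolds of dimension greater than $3$, these classes span $H^1(M;\mathbb Q)$ by a theorem of Bergeron--Millson--Moeglin~\cite{BMM}, which rests on Arthur's classification of automorphic representations of orthogonal groups. We need no spanning theorem. Instead, we prove a general statement about cube complexes.

\begin{thm}\label{thm:special}
Let $X$ be a compact connected special cube complex, let $\Gamma=\pi_1(X)$, and fix $i\ge0$. Suppose that $b_i^{(2)}(\Gamma)=0$, and that $b_i^{(2)}(\pi_1(Y))=0$ for every hyperplane $Y$ of $X$. Then $b_i^{(2)}(\ker\phi)=0$ for every homomorphism $\phi\colon\Gamma\to\ZZ$.
\end{thm}

We retain three inputs that are also used in~\cite{Chen}: the virtual specialness of the lattices, the Atiyah conjecture for special groups, and Dodziuk's computation of the ordinary $L^2$-Betti numbers. Apart from standard algebra, the only other input is the canonical retraction of Haglund--Wise, a basic construction in the theory of special cube complexes.

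\subsection{Attribution}
The translation into modules over a crossed product follows~\cite{FL,Chen,JKS}. The idea of proving vanishing by decomposing a class and applying the triangle inequality is Chen's; we apply it separately to each factor in a filtration of the homology module. The argument of Section~\ref{sec:triangle} is a linear analog of Willis's theorem that commuting automorphisms have a common tidy subgroup~\cite{Willis}. It uses the familiar description of rank as an algebraic entropy, and submodularity as in Hamidoune's isoperimetric method~\cite{Hamidoune}. Cutting along walls and applying Mayer--Vietoris is an established approach to the Singer conjecture; see Okun--Schreve~\cite{OS}. A precedent for Theorem~\ref{thm:special} is the formula of Davis--Okun~\cite{DO} for the $L^2$-Betti numbers of Bestvina--Brady groups in terms of vertex links.

\subsection{Structure of the paper}
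Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:triangle} proves the triangle inequality. In Section~\ref{sec:split} we use a splitting of a group to filter its homology. Theorems~\ref{thm:special} and~\ref{thm:main} are proved in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}
Modules are left modules. A \emph{character} of a group is a homomorphism to $\ZZ$. For a nonzero character $\phi$, we write $|\phi|$ for the index of its image.

\subsection{Twisted \texorpdfstring{$L^2$}{L2}-Betti numbers}
Let $G$ be a finitely generated group with $b_i^{(2)}(G)=0$. Put $b_i^{(2)}(G;0)\coloneqq0$ and
\[
b_i^{(2)}(G;\phi)\coloneqq|\phi|\cdot b_i^{(2)}(\ker\phi)\qquad(\phi\ne0).
\]
If $G=\pi_1(M)$ with $M$ aspherical, this equals $b_i^{(2)}(\til M;\phi)$; see~\cite[Section~2.2]{FL}. For a subgroup $G'$ of finite index we have $[G:G']=[\phi(G):\phi(G')]\cdot[\ker\phi:G'\cap\ker\phi]$. The multiplicativity of ordinary $L^2$-Betti numbers therefore gives
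\begin{equation}\label{eq:mult}
b_i^{(2)}(G';\phi|_{G'})=[G:G']\cdot b_i^{(2)}(G;\phi).
\end{equation}
We call a function $v\colon\Hom(G,\ZZ)\to[0,\infty)$ a \emph{seminorm} if it is subadditive and satisfies $v(\pm k\phi)=k\,v(\phi)$ for integers $k\ge0$. Such a function extends uniquely to a seminorm on $\Hom(G,\RR)$.

\subsection{Crossed products}
Let $K$ be a skew field and $H$ a finitely generated free abelian group, written multiplicatively. A \emph{crossed product} $R=K*H$ is a ring containing $K$, with a $K$-basis of units $\bar h$ ($h\in H$) that normalize $K$ and satisfy $\bar h\,\overline{h'}\in K^\times\,\overline{hh'}$. We use the following standard facts; see~\cite[Section~10.3.2]{Luck} and~\cite{Cohn}.

The ring $R$ is a Noetherian domain. For $U\le H$, let $D_U$ be the Ore skew field of fractions of $K*U$. Inverting the nonzero elements of $K*U$ in $R$ gives a crossed product $R_U=D_U*(H/U)$. It is an Ore localization of $R$, and hence flat over $R$. If $H=\langle z\rangle$ is infinite cyclic, then $R$ is a skew Laurent polynomial ring $K[z^\pm]$. This is a principal ideal domain, and each of its finitely generated modules is the direct sum of a free module and a module of finite dimension over $K$.

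For an $R$-module $T$, the rank of $T$ over $K*U$ is
\[
\rk_UT\coloneqq\dim_{D_U}(R_U\otimes_RT).
\]
We say that $T$ is \emph{torsion} if $\rk_HT=0$. If $U'\le U$ has finite index, then $D_{U'}*(U/U')$ is a domain of finite dimension over $D_{U'}$, so it is a skew field and equals $D_U$. Hence $R_{U'}=R_U$ and
\begin{equation}\label{eq:index}
\rk_{U'}T=[U:U']\cdot\rk_UT.
\end{equation}

\begin{defin}
For a nonzero character $\phi$ of $H$, write $D_\phi\coloneqq D_{\ker\phi}$ and $R_\phi\coloneqq R_{\ker\phi}$, and put
\[
v_T(\phi)\coloneqq|\phi|\cdot\rk_{\ker\phi}T=|\phi|\cdot\dim_{D_\phi}(R_\phi\otimes_RT).
\]
Put also $v_T(0)\coloneqq0$.
\end{defin}

By flatness, $v_T(\phi)$ is additive in $T$ along short exact sequences. It is finite if $T$ is finitely generated and torsion, because $R_\phi\otimes_RT$ is then a finitely generated torsion module over the skew Laurent polynomial ring $R_\phi$.

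\subsection{Linnell skew fields}\label{sec:linnell}
Let $G$ be a group that has a finite classifying space, and so is torsion-free, and that satisfies the Atiyah conjecture. Every subgroup $S\le G$ then has a \emph{Linnell skew field} $\DD(S)\supseteq\ZZ S$, with $\DD(S)\subseteq\DD(S')$ for $S\le S'$. We need two of its properties; see~\cite[Chapter~10]{Luck} and~\cite[Sections~3 and~6.1]{FL}.
\begin{itemize}
\item We have $b_i^{(2)}(S)=\dim_{\DD(S)}H_i(S;\DD(S))$.
\item If $S_0\lhd S$ and $S/S_0$ is finitely generated free abelian, then $\DD(S_0)$ and $S$ generate a crossed product $\DD(S_0)*(S/S_0)$, whose skew field of fractions is $\DD(S)$.
\end{itemize}
Let $\ab\colon G\to H$ be the maximal free abelian quotient, and identify the characters of $G$ with those of $H$. Put $K=\DD(\ker\ab)$ and $R=K*H\supseteq\ZZ G$. Then $D_U=\DD(\ab^{-1}(U))$ for all $U\le H$. For a nonzero character $\phi\colon G\to\ZZ$ we have $R_\phi=D_\phi\otimes_{\ZZ[\ker\phi]}\ZZ G$, so flatness and Shapiro's lemma give
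\[
R_\phi\otimes_RH_i(G;R)\cong H_i(G;R_\phi)\cong H_i(\ker\phi;\DD(\ker\phi)).
\]
The module $N=H_i(G;R)$ is finitely generated, since $R$ is Noetherian, and $\rk_HN=b_i^{(2)}(G)$. Thus, if $b_i^{(2)}(G)=0$, then $N$ is a finitely generated torsion module and
\begin{equation}\label{eq:dictionary}
b_i^{(2)}(G;-)=v_N.
\end{equation}

\subsection{Special cube complexes}
We use \emph{special} to mean nonpositively curved and $A$-special in the sense of~\cite{HW}. In particular, hyperplanes are embedded, two-sided and $\pi_1$-injective.

\begin{thm}[{Haglund--Wise~\cite[Sections~4 and~6]{HW}, \cite[Section~3]{HW2}}]\label{thm:HW}
Let $X$ be a compact connected special cube complex with cooriented hyperplanes $Y_1,\dots,Y_m$, and let
\[
A=\langle a_1,\dots,a_m\mid[a_s,a_t]=1\text{ whenever $Y_s$ crosses $Y_t$}\rangle.
\]
The homomorphism $\pi_1(X)\to A$ that records the signed hyperplane crossings of an edge loop is injective, and its image is a retract of a finite-index subgroup of $A$.
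\end{thm}

The right-angled Artin group $A$ satisfies the Atiyah conjecture~\cite{LOS}, and hence so do its subgroups. Section~\ref{sec:linnell} therefore applies to $\pi_1(X)$ and to its subgroups of finite index.

\begin{thm}[{Bergeron--Haglund--Wise~\cite{BHW}, Haglund--Wise~\cite{HW2}}]\label{thm:BHW}
Let $M$ be a closed arithmetic hyperbolic $d$-manifold of simplest type. Some finite-index subgroup of $\pi_1(M)$ is the fundamental group of a compact special cube complex, each of whose hyperplanes has the fundamental group of a closed hyperbolic $(d-1)$-manifold.
\end{thm}

The last clause is part of the construction. The universal cover of the complex is dual to a family of totally geodesic hyperplanes of $\mathbb H^d$ with cocompact stabilizers, and these stabilizers are the hyperplane groups. See also~\cite[Theorem~4.2 and its proof]{BW}.

\begin{thm}[Dodziuk~\cite{Dodziuk}]\label{thm:Dodziuk}
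If $M$ is a closed hyperbolic $d$-manifold, then $b_i^{(2)}(\pi_1(M))=0$ unless $2i=d$.
\end{thm}

\section{The triangle inequality}\label{sec:triangle}

Let $T$ be a finitely generated torsion module over a crossed product $R=K*H$. Each unit $\bar z$ acts on $T$ by a semilinear bijection. Setting $zV\coloneqq\bar zV$ gives an action of the abelian group $H$ on the $K$-subspaces of $T$, which preserves dimensions, sums and intersections. All subspaces in this section are finite-dimensional over $K$. Define
\[
\partial_zV\coloneqq\dim(V+zV)-\dim V.
\]
The subspaces $V+zV$ and $V'+zV'$ have sum $(V+V')+z(V+V')$, and their intersection contains $(V\cap V')+z(V\cap V')$. The dimension formula therefore gives
\begin{equation}\label{eq:submod}
\partial_z(V+V')+\partial_z(V\cap V')\le\partial_zV+\partial_zV'.
\end{equation}
Also, adding $xyV$ to $V+xV$ raises the dimension by at most $\dim\bigl((xV+xyV)/xV\bigr)=\partial_yV$, so
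\begin{equation}\label{eq:product}
\partial_{xy}V\le\partial_xV+\partial_yV.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $1\ne z\in H$, let $V$ be a subspace, and let $r$ be the rank of the $K[z^\pm]$-submodule generated by $V$. Then $\partial_zV\ge r$, and $\partial_z(V+zV+\dots+z^kV)=r$ for all large $k$.
\end{lemma}
\begin{proof}
Put $V_k=V+\dots+z^kV$, so that $\partial_zV_k=\dim(V_{k+1}/V_k)$. Since $\bar z$ maps $V_{k+1}/V_k$ onto $V_{k+2}/V_{k+1}$, these integers are nonincreasing. They are thus eventually equal to $\lim_k(\dim V_k)/k$, and it remains to see that this limit is $r$.

The subspace $V$ contains $r$ elements that are independent over $K[z^\pm]$, so $\dim V_k\ge rk$. The submodule generated by $V$ is the direct sum of $K[z^\pm]^r$ and a finite-dimensional module, so counting degrees gives $\dim V_k\le rk+O(1)$.
\end{proof}

The next theorem is the module form of~\cite[Theorem~3.1]{Chen}; compare~\cite[Theorem~1.2]{JKS}. We prove it by finding one subspace that computes two ranks at once.

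\begin{thm}\label{thm:seminorm}
For every finitely generated torsion $R$-module $T$, the function $v_T$ is a seminorm.
\end{thm}
\begin{proof}
The function is finite and homogeneous, so it suffices to prove $v_T(\phi+\psi)\le v_T(\phi)+v_T(\psi)$ for linearly independent $\phi,\psi$. Let $U=\ker\phi\cap\ker\psi$. Replacing $R$ by $R_U=D_U*(H/U)$ and $T$ by $R_U\otimes_RT$ changes none of the three values. We may therefore assume $H\cong\ZZ^2$.

Every nonzero character is now of the form $\alpha=\det(z,-)$ for a unique $z\in H$, and $[\ker\alpha:\langle z\rangle]=|\alpha|$. By~\eqref{eq:index}, $v_T(\alpha)$ equals $\rho(z)\coloneqq\rk_{\langle z\rangle}T$. If $x,y$ correspond to $\phi,\psi$, we have to show that
\[
\rho(xy)\le\rho(x)+\rho(y).
\]

Choose a subspace $L$ containing $\rho(z)$ elements independent over $K[z^\pm]$, both for $z=x$ and for $z=xy$. By Lemma~\ref{lem:growth},
\begin{equation}\label{eq:lower}
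\partial_xV'\ge\rho(x)\quad\text{and}\quad\partial_{xy}V'\ge\rho(xy)\qquad\text{for every subspace }V'\supseteq L.
\end{equation}
The same lemma, applied to $L+y^{-1}L$, gives a subspace $V\supseteq L+y^{-1}L$ with $\partial_xV=\rho(x)$.

Put $V_k=V+yV+\dots+y^kV$. Then $V_{k+1}=V+yV_k$ and $V\cap yV_k\supseteq L$. Since $x$ and $y$ commute, $\partial_x(yV_k)=\partial_xV_k$. So~\eqref{eq:submod} and~\eqref{eq:lower} give
\[
\partial_xV_{k+1}\le\partial_xV_k+\partial_xV-\partial_x(V\cap yV_k)\le\partial_xV_k.
\]
Hence $\partial_xV_k\le\rho(x)$ for all $k$. For large $k$ we also have $\partial_yV_k\le\rho(y)$, by Lemma~\ref{lem:growth}. For such $k$, \eqref{eq:lower} and~\eqref{eq:product} yield
\[
\rho(xy)\le\partial_{xy}V_k\le\partial_xV_k+\partial_yV_k\le\rho(x)+\rho(y).\qedhere
\]
\end{proof}

Together with~\eqref{eq:dictionary}, this gives:

\begin{cor}\label{cor:seminorm}
If $G$ has a finite classifying space, satisfies the Atiyah conjecture and has $b_i^{(2)}(G)=0$, then $b_i^{(2)}(G;-)$ is a seminorm.
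\end{cor}

\section{Filtrations from splittings}\label{sec:split}

In this section $G$ and $R$ are as in Section~\ref{sec:linnell}.

\begin{defin}
An $R$-module $T$ is \emph{carried} by a subgroup $S\le G$ if $v_T(\psi)=0$ for every character $\psi$ of $G$ that vanishes on $S$.
\end{defin}

This property is preserved when $T$ is replaced by a subquotient, and when $S$ is conjugated or enlarged.

\begin{lemma}\label{lem:carried}
For every $S\le G$ and every $j$, each torsion submodule $T$ of $H_j(S;R)$ is carried by $S$.
\end{lemma}
\begin{proof}
Let $\psi\ne0$ vanish on $S$. Then $\DD(S)\subseteq D_\psi\subseteq R_\psi$. Since $R_\psi$ is flat both over $R$ and over the skew field $\DD(S)$, we have
\[
R_\psi\otimes_RT\ \hookrightarrow\ H_j(S;R_\psi)\ \cong\ R_\psi\otimes_{\DD(S)}H_j(S;\DD(S)).
\]
The $R_\psi$-module on the right is free and the one on the left is torsion. So $R_\psi\otimes_RT=0$.
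\end{proof}

\begin{prop}\label{prop:filtration}
Let $G$ be the fundamental group of a finite graph of groups. Suppose that $b_i^{(2)}(G)=0$ and that $b_i^{(2)}(E)=0$ for every edge group $E$. Then $H_i(G;R)$ has a finite filtration in which each factor is carried by some vertex group.
\end{prop}
\begin{proof}
Consider the Mayer--Vietoris sequence of $R$-modules
\[
\bigoplus_EH_i(E;R)\longrightarrow\bigoplus_WH_i(W;R)\longrightarrow H_i(G;R)\xrightarrow{\ \delta\ }\bigoplus_EH_{i-1}(E;R),
\]
where $W$ ranges over the vertex groups. For any $S\le G$, flatness gives $\rk_HH_i(S;R)=\dim_{\DD(G)}H_i(S;\DD(G))=b_i^{(2)}(S)$. So the first and third terms are torsion, and hence so is the second.

Filter the two direct sums adjacent to $H_i(G;R)$ by adding one summand at a time. This induces a filtration of $\ker\delta$ whose factors are quotients of the torsion modules $H_i(W;R)$, and a filtration of $\image\delta$ whose factors are torsion submodules of the modules $H_{i-1}(E;R)$. By Lemma~\ref{lem:carried}, each factor is carried by a vertex group or an edge group. Every edge group is conjugate into a vertex group, so the result follows.
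\end{proof}

\section{Hyperplanes and arithmetic manifolds}\label{sec:final}

Let $X$, $Y_1,\dots,Y_m$ and $A$ be as in Theorem~\ref{thm:HW}, and regard $\Gamma=\pi_1(X)$ as a subgroup of $A$. Write $A_s\coloneqq\langle a_t:t\ne s\rangle$. The following lemma takes the place of the spanning theorem of~\cite{BMM}.

\begin{lemma}\label{lem:decompose}
There is a finite-index subgroup $G\le\Gamma$ with the following property. Let $\phi$ be a character of $\Gamma$, and let $W_1,\dots,W_m\le G$ be subgroups such that each $W_s$ is conjugate in $A$ into $A_s$. Then $\phi|_G=\psi_1+\dots+\psi_m$, where $\psi_s$ is a character of $G$ that vanishes on $W_s$.
\end{lemma}
\begin{proof}
Let $r\colon B_0\to\Gamma$ be a retraction, where $B_0\le A$ has finite index $d$. Let $B\le B_0$ be the intersection of the finitely many subgroups of $A$ of index at most $d$. Taking preimages does not increase the index, so every endomorphism of $A$ maps $B$ into $B$. Put $G=\Gamma\cap B$.

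Suppose $W_s\le g_sA_sg_s^{-1}$. The elements $g_sa_1g_s^{-1},\dots,g_sa_mg_s^{-1}$ form another standard generating set of $A$. Let $e_s\colon A\to A$ be the endomorphism that kills the $s$-th of them and fixes the others. Then $e_s$ fixes $W_s$ pointwise, kills every conjugate of $a_s$, and sends conjugates of $a_t$ to conjugates of $a_t$ for $t\ne s$. Consequently $e_1\circ\dots\circ e_m$ kills every generator of $A$.

Since each $e_s$ preserves $B$, we can define characters of $G$ by
\[
\phi_s\coloneqq(\phi\circ r\circ e_1\circ\dots\circ e_s)|_G\qquad(0\le s\le m).
\]
We have $\phi_0=\phi|_G$ and $\phi_m=0$, and $\phi_s$ agrees with $\phi_{s-1}$ on $W_s$. Take $\psi_s=\phi_{s-1}-\phi_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Let $G$ be given by Lemma~\ref{lem:decompose}, and let $X'\to X$ be the corresponding finite cover. Let $R$ be the ring attached to $G$ in Section~\ref{sec:linnell}. Since $b_i^{(2)}(G)=0$, the finitely generated module $N=H_i(G;R)$ is torsion.

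Fix $s$. The preimage of $Y_s$ in $X'$ is a finite disjoint union of two-sided, $\pi_1$-injective hyperplanes, and cutting along it splits $G$ as a finite graph of groups. The edge groups are isomorphic to finite-index subgroups of $\pi_1(Y_s)$, so their $i$-th $L^2$-Betti numbers vanish. Each vertex group consists, up to a change of basepoint, of loops that never cross the preimage of $Y_s$, so it is conjugate in $A$ into $A_s$. Proposition~\ref{prop:filtration} thus gives a finite filtration $\mathcal F_s$ of $N$ in which each factor is carried by a subgroup of $G$ that is conjugate into $A_s$.

A filtration of $N$ induces one on every subquotient of $N$, and the new factors are subquotients of the old ones. We may therefore refine $\mathcal F_1$ by $\mathcal F_2$, refine the result by $\mathcal F_3$, and so on. In the resulting finite filtration, each factor $T$ is a subquotient of some factor of $\mathcal F_s$ for every $s$. So $T$ is a finitely generated torsion module, and for every $s$ it is carried by a subgroup $W_s\le G$ that is conjugate into $A_s$.

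Let $\phi$ be a character of $\Gamma$. For a given factor $T$, apply Lemma~\ref{lem:decompose} to its subgroups $W_1,\dots,W_m$. Theorem~\ref{thm:seminorm} gives
\[
v_T(\phi|_G)\le v_T(\psi_1)+\dots+v_T(\psi_m)=0.
\]
The characters $\psi_s$ depend on $T$, but $G$ does not. Summing over all factors, we get $v_N(\phi|_G)=0$. By~\eqref{eq:dictionary} and~\eqref{eq:mult}, $b_i^{(2)}(\Gamma;\phi)=0$. This is the assertion for $\phi\ne0$, and the case $\phi=0$ is a hypothesis.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma=\pi_1(X)\le\pi_1(M)$ be given by Theorem~\ref{thm:BHW}. (If $n=0$, take $X$ to be a circle.) By Theorem~\ref{thm:Dodziuk}, all $L^2$-Betti numbers of $\pi_1(M)$ and of $\Gamma$ vanish, and $b_i^{(2)}(\pi_1(Y))=0$ for every hyperplane $Y$ of $X$ and every $i\ne n$. Hence $b_i^{(2)}(\Gamma;-)\equiv0$ for $i\ne n$ by Theorem~\ref{thm:special}, and $b_n^{(2)}(\Gamma;-)$ is a seminorm by Corollary~\ref{cor:seminorm}. Restriction of characters is linear, so both conclusions pass to $\pi_1(M)$ by~\eqref{eq:mult}. Taking the alternating sum gives $\chi^{(2)}(\til M;-)=(-1)^nb_n^{(2)}(\til M;-)$.
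\end{proof}

\begin{remark}
The seminorms $v_T$ take integer values on characters, so they are polyhedral by~\cite[Theorem~2]{Thurston}. By~\eqref{eq:mult}, the same is true of the seminorm in Theorem~\ref{thm:main}. We do not reprove the description of the dual polytope in~\cite[Section~4]{Chen}, which is separate from the main theorem of that paper.
\end{remark}

\begin{remark}
Theorem~\ref{thm:special} concerns one degree at a time, so it also applies in even dimensions. If $M$ is a closed arithmetic hyperbolic $2n$-manifold of simplest type, the same deduction gives $b_i^{(2)}(\ker\phi)=0$ for every character $\phi$ of $\pi_1(M)$ and every $i\ne n$.
\end{remark}

\end{document}
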